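\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\B}{\mathbb B}
\newcommand{\Ha}{\mathbb H}
\newcommand{\N}{\mathbb N}
\def\Re{{\sf Re}\,}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Gromov hyperbolicity and finite type]{Gromov hyperbolicity and orthogonal convergence in domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D\subset\C^n$ be a bounded domain defined by a sum of squared moduli of monomials. Such a domain is pseudoconvex and of finite type. We give a necessary and sufficient condition on the exponents for the Kobayashi distance of $D$ to be Gromov hyperbolic. The condition fails for $\{|w|^2+|z_1z_2|^2+|z_1|^6+|z_2|^6<1\}$, and it follows that finite type does not imply Gromov hyperbolicity in any dimension $n\geq 3$. We also show that horospheres exist in all these domains, hyperbolic or not, and that the planar horocycle criterion for orthogonal convergence extends to them.
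\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A domain $D\subset\C^n$ with complete Kobayashi distance $k=k_D$ is said to be {\sl Gromov hyperbolic} if there is $\delta_0\geq0$ such that any four of its points satisfy
\begin{equation}\label{four}
\begin{split}
k(x_1,x_3)+k(x_2,x_4)\leq\max\{&k(x_1,x_2)+k(x_3,x_4),\\ &k(x_1,x_4)+k(x_2,x_3)\}+2\delta_0.
\end{split}
\end{equation}
By \cite{Bo}, this holds exactly when Gromov's shadowing lemma does, that is, when quasi-geodesics stay uniformly close to geodesics.

Simply connected proper subdomains of $\C$ have this property. Bracci, Contreras, D\'iaz-Madrigal and Gaussier \cite{BCDG} used their hyperbolic geometry, together with horocycles, to characterize orthogonal convergence; see \cite{BCDGZ,CDG,Za} for later planar work. Their horocycles come from a program in several variables \cite{Ab,BG}, which aims at having the same tools where there is no Riemann map. The natural class for that program is the class of domains of finite type, and this leads to the following questions:

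\medbreak
{\sl Is every smoothly bounded pseudoconvex domain of finite type Gromov hyperbolic? If not, what is left of the theory of orthogonal convergence?}
\medbreak

The first question goes back to Balogh and Bonk \cite{BB}; see also \cite{GS,Zi,Fi}. The main positive results are these:

\begin{theorem*}[Balogh--Bonk \cite{BB}, Zimmer \cite{Zi}, Fiacchi \cite{Fi}]
A smoothly bounded pseudoconvex domain of finite type in $\C^n$ is Gromov hyperbolic if it is strongly pseudoconvex, if it is convex, or if $n=2$.
\end{theorem*}

The smoothly bounded pseudoconvex domains previously known to us not to be Gromov hyperbolic, such as those in \cite{GS,Zi,ADF}, all have points of infinite type.

We show that the answer to the first question is negative, and we answer both questions for the following class. Let $A\subset\N^n\setminus\{0\}$ be a finite set which contains a multiple $m_je_j$ of each coordinate vector $e_j$, and let $c_\alpha>0$ for $\alpha\in A$. Put
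\[
M(z):=(c_\alpha z^\alpha)_{\alpha\in A},\qquad D:=\{z\in\C^n:\|M(z)\|<1\}.
\]
We call $D$ a {\sl monomial domain} with exponent set $A$. It is a bounded complete Reinhardt domain, it is pseudoconvex, and its boundary is smooth and real analytic. Hence it has finite type \cite{DF}. A {\sl coordinate subspace} of $\R^n$ is one spanned by some of the $e_j$.

Our main result is the following:

\begin{theorem}\label{main}
A monomial domain with exponent set $A$ is Gromov hyperbolic if and only if
\begin{equation}\tag{$*$}
V(y,t):={\rm span}\{\alpha\in A:\alpha\cdot y<t\}\ \text{ is a coordinate subspace}
\end{equation}
for every $t>0$ and every $y\in[0,+\infty)^n$ with $\min_jy_j=0$.
\end{theorem}

\begin{corollary}\label{counter}
The domain
\[
\{(w,z_1,z_2)\in\C^3:|w|^2+|z_1z_2|^2+|z_1|^6+|z_2|^6<1\}
\]
is not Gromov hyperbolic. For every $n\geq3$ there is a bounded pseudoconvex domain in $\C^n$ with real analytic boundary and complete Kobayashi distance which is not Gromov hyperbolic.
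\end{corollary}

This domain is the bounded form of an example which Herbort \cite{He} introduced in his study of the Bergman kernel. By Fiacchi's theorem, dimension $3$ is the least possible.

Although shadowing can fail, the rest of the planar picture survives. For $\xi\in\partial D$ let $\gamma_\xi(t):=(\tanh t)\xi$, $t\geq0$, be the radius ending at $\xi$.

\begin{theorem}\label{orth}
Let $D$ be any monomial domain and let $\xi\in\partial D$.
\begin{enumerate}
\item If a geodesic ray $\sigma$ of $D$ converges to $\xi$, then $k_D(\sigma(t),\gamma_\xi(t+c))\to0$ as $t\to+\infty$ for some $c\in\R$.
\item The limit $b_\xi(z):=\lim_{x\to\xi}[k_D(z,x)-k_D(0,x)]$ exists for all $z\in D$. It defines the horospheres $E(\xi,R):=\{b_\xi<\frac12\log R\}$.
\item Let $\Delta$ be a domain with complete Kobayashi distance such that $E(\xi,R)\subset\Delta\subseteq D$ for some $R>0$. Then $\Delta$ has a geodesic ray $\sigma$ such that, for every sequence $\{x_m\}\subset\Delta$ converging to $\xi$,
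\[
k_\Delta(x_m,\sigma([0,+\infty)))\to0\iff k_D(x_m,\gamma_\xi([0,+\infty)))\to0 .
\]
\end{enumerate}
\end{theorem}

If $D=\D$ and $\Delta$ is simply connected, the left-hand condition in (3) implies that the preimages of the $x_m$ under a Riemann map converge orthogonally. So (3) contains the sufficiency part of \cite[Theorem 1.1]{BCDG}. Statements (1) and (2) have known analogues for strongly pseudoconvex domains and for convex domains of finite type \cite{AFGG}, all of which are Gromov hyperbolic.

The mechanism behind Corollary \ref{counter} is the following. Consider points with $z_1z_2=c$ at distance $\delta$ from the boundary, where $|c|^3\ll\delta\ll|c|^2\ll1$. Within bounded Kobayashi distance the product $z_1z_2$ hardly changes, so one has to follow the annulus $\{z_1z_2=c,\ |z_j|^6<\delta\}$. This annulus is very long, and away from its ends its hyperbolic metric is insensitive to multiplying $\delta$ by a constant. Depth and position along the annulus are therefore the coordinates of an arbitrarily large flat square.

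The idea of ruling out hyperbolicity through product-like pieces is taken from \cite{GS,NTT,Zi}; the new point is that long annuli create such pieces near a boundary of finite type. The last step in our proof of hyperbolicity follows the pattern of \cite{BB}, and the passage from (1) to (2) follows \cite{AFGG}. Theorem \ref{orth} is proved in Section \ref{horo} and Theorem \ref{main} in Section \ref{proof}. Section \ref{appl} contains Corollary \ref{counter} and consequences for semiregular domains and K\"ahler metrics. We do not address the converse question, whether a smoothly bounded pseudoconvex domain which is Gromov hyperbolic must have finite type.

\section{Geodesics and radii in monomial domains}\label{geo}

We write $\kappa_X$ for the Kobayashi metric of a domain $X$, with $\kappa_\D(0;1)=1$. The distance $k_X$ is its integrated form \cite{Ro}. On the right half-plane $\Ha$ we have $k_\Ha(1,e^{2s})=|s|$. If an open set $U\subset X$ contains the $k_X$-ball of center $x$ and radius $s$, then restricting analytic discs gives
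\begin{equation}\label{loc}
\kappa_U(x;v)\leq(\coth s)\,\kappa_X(x;v).
\end{equation}

From now on $D$ is a monomial domain, $\B$ is the unit ball of $\C^A$, and $d:=\max_{\alpha\in A}|\alpha|$. Unless other data are being held fixed, constants denoted by $C$ depend only on $D$. They may change from line to line.

For a unit vector $q\in\C^A$ let
\[
g_q:=1-\langle M,q\rangle,\qquad s_q:=\sum_{\alpha\in A}|\alpha||q_\alpha|^2\in[1,d].
\]
Then
\begin{equation}\label{ident}
1-\|M\|^2=2\Re g_q-\|M-q\|^2 .
\end{equation}
In particular $g_q$ maps $D$ into $\Ha$, and $\|M-q\|^2\leq2|g_q|$ on $D$.

Let $h$ be the Minkowski functional of $D$, so that $z/h(z)\in\partial D$ for $z\neq0$, and let $\ell:=\artanh h$. On $D$ we have $h^d\leq\|M\|\leq h$. Using the map $M:D\to\B$ and the discs $\zeta\mapsto\zeta z/h(z)$, we get
\begin{equation}\label{height}
\ell(z)-C\leq k_\B(0,M(z))\leq k_D(0,z)\leq\ell(z),
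\end{equation}
and therefore
\begin{equation}\label{lip}
|\ell(z)-\ell(z')|\leq k_D(z,z')+C.
\end{equation}
By \eqref{height}, $k_D$ is complete. Thus any two points of $D$ are joined by a geodesic. Geodesics are always parameterized by arc length.

\begin{definition}
Let $C_0\geq0$. A curve $\sigma$ in $D$, defined on an interval with left endpoint $0$, is {\sl $C_0$-outgoing} if it is $1$-Lipschitz for $k_D$ and $\ell(\sigma(t))\geq t-C_0$ for all $t$.
\end{definition}

Radii and geodesic rays are outgoing. So the next lemma contains Theorem \ref{orth}(1).

\begin{lemma}\label{out}
Let $\sigma$ be $C_0$-outgoing.
\begin{enumerate}
\item The Euclidean diameter of $\{\sigma(s):s\geq t\}$ is at most $C'e^{-t/d}$, where $C'$ depends only on $D$ and $C_0$.
\item If $\sigma$ is defined on $[0,+\infty)$, it converges to a point $\xi\in\partial D$, and $k_D(\sigma(t),\gamma_\xi(t+c))\to0$ for some $c\in\R$.
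\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve $\beta:=M\circ\sigma$ is $1$-Lipschitz in $\B$, and $r(t):=k_\B(0,\beta(t))\geq t-C_0-C$. Since $\kappa_\B(x;v)\geq\|v\|(1-\|x\|^2)^{-1/2}$, the part of $\beta$ after time $t$ has Euclidean length $O(e^{-t})$. A connected subset of $\C$ on which $\zeta^m$ oscillates by at most $\eta$ has diameter at most $2m\eta^{1/m}$. Apply this to the components $z_j^{m_j}$ of $M$.

(2) Convergence follows from (1). Let $q:=M(\xi)$. The function $t-r(t)$ is nondecreasing and bounded. Hence $r(t)=t+c'+o(1)$ for some $c'$, and $\int_0^\infty(1-r')\,dt<\infty$. In polar coordinates $x=(\tanh r)\theta$, $\|\theta\|=1$, the metric of $\B$ is
\[
dr^2+\sinh^2r\,\big(\|d\theta\|^2+\sinh^2r\,|\langle d\theta,\theta\rangle|^2\big).
\]
The speed of $\beta$ along the spheres is at most $\sqrt{2(1-r')}$. Projecting $\beta|_{[t_0,+\infty)}$ radially to the sphere through $\beta(t_0)$, we obtain
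\[
k_\B\big(\beta(t_0),(\tanh r(t_0))q\big)\leq C\int_{t_0}^\infty e^{t_0-t}\sqrt{1-r'(t)}\,dt
\]
for large $t_0$. The right-hand side tends to $0$ by the Cauchy--Schwarz inequality. The same applies to $M\circ\gamma_\xi$. So there is $c\in\R$ such that $x:=\sigma(t)$ and $p:=\gamma_\xi(t+c)$ satisfy $k_\B(M(x),M(p))\to0$.

Let $\delta:=e^{-2t}$. The number $g_q(p)$ is positive and comparable to $\delta$, and $\|M(p)-q\|=O(\delta)$. It follows that
\[
\|M(x)-M(p)\|=o(\sqrt\delta),\qquad g_q(x)-g_q(p)=o(\delta).
\]
Let $I:=\{j:\xi_j\neq0\}$. The components $z_j^{m_j}$ show that $x_j-p_j=o(\sqrt\delta)$ for $j\in I$. For $j\notin I$ we have $p_j=0$.

Fix $R>1$ and let $z:=p+\zeta(x-p)$ with $|\zeta|\leq R$. If $z^\alpha$ involves a variable outside $I$, then $|z^\alpha|\leq CR^d|x^\alpha|=o(\sqrt\delta)$. Otherwise $z^\alpha-p^\alpha=o(\sqrt\delta)$. Thus $\|M(z)-q\|^2=o(\delta)$. The polynomial $g_q$ involves only variables in $I$, so Taylor's formula gives
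\[
g_q(z)-g_q(p)=\zeta\,(g_q(x)-g_q(p))+o(\delta)=o(\delta).
\]
By \eqref{ident}, for large $t$ all these points $z$ lie in $D$. Then $k_D(x,p)\leq\artanh(1/R)$, and $R$ was arbitrary.
\end{proof}

\section{Horospheres in monomial domains}\label{horo}

We now prove the remaining parts of Theorem \ref{orth}. Fix $\xi\in\partial D$ and write $\gamma:=\gamma_\xi$.

\begin{lemma}\label{ray}
Let $\Delta\subseteq D$ be a domain with complete Kobayashi distance. Let $z,x_m\in\Delta$ be such that $x_m\to\xi$ and $k_\Delta(z,x_m)-\ell(x_m)$ is bounded above. Then geodesics $\sigma_m$ of $\Delta$ from $z$ to $x_m$ have a subsequence converging to a geodesic ray $\sigma$ of $\Delta$, and $k_D(\sigma(t),\gamma(t+c))\to0$ for some $c\in\R$.
\end{lemma}

\begin{proof}
The $\sigma_m$ are $1$-Lipschitz for $k_D$. By \eqref{lip},
\[
\ell(\sigma_m(t))\geq\ell(x_m)-(k_\Delta(z,x_m)-t)-C\geq t-C_0,
\]
with $C_0$ independent of $m$. By the Arzel\`a--Ascoli theorem a subsequence converges to a geodesic ray $\sigma$ of $\Delta$, which is $C_0$-outgoing. Lemma \ref{out}(1), applied to the $\sigma_m$, gives $\|\sigma(t)-\xi\|\leq C'e^{-t/d}$. Now apply Lemma \ref{out}(2).
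\end{proof}

\begin{proof}[Proof of Theorem \ref{orth}(2) and (3)]
(2) Let $z\in D$ and $x_m\to\xi$. By \eqref{height}, Lemma \ref{ray} applies with $\Delta=D$. Along the subsequence it provides, $\sigma_m(t)\to\sigma(t)$, and $\sigma_m(t)$ lies on a geodesic from $z$ to $x_m$. Hence
\[
\lim_{t\to+\infty}\limsup_{m\to\infty}\,\big[k_D(z,\gamma(t))+k_D(\gamma(t),x_m)-k_D(z,x_m)\big]=0,
\]
and the expression in brackets is nonnegative. Passing to a further subsequence, we may assume that the same holds with $0$ in place of $z$, and that $k_D(z,x_m)-k_D(0,x_m)$ converges. Subtracting, we see that its limit equals
\[
\lim_{t\to+\infty}[k_D(z,\gamma(t))-k_D(0,\gamma(t))].
\]
This number does not depend on the sequence, so $b_\xi(z)$ exists.

(3) The function $b_\xi$ is $1$-Lipschitz for $k_D$. From $k_D(\zeta\xi,\gamma(t))\leq k_\D(\zeta,\tanh t)$ and \eqref{height} we get
\[
b_\xi(\zeta\xi)\leq\frac12\log\frac{|1-\zeta|^2}{1-|\zeta|^2}+C,\qquad\zeta\in\D.
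\]
This has two consequences. First, $\zeta\mapsto\zeta\xi$ maps some horodisc at $1$ into $\Delta$. The map $\frac{1+\zeta}{1-\zeta}$ sends that horodisc to a half-plane $\Ha+a$, and sends $\tanh t$ to $e^{2t}$. So for a fixed large $t_0$ and all $t\geq t_0$,
\[
k_\Delta(\gamma(t_0),\gamma(t))\leq\frac12\log\frac{e^{2t}-a}{e^{2t_0}-a}\leq t+O(1).
\]
Lemma \ref{ray}, applied to the points $\gamma(m)$, yields a geodesic ray $\sigma$ of $\Delta$ with $k_D(\sigma(t),\gamma(t+c))\to0$.

Second, $b_\xi(\gamma(t))\to-\infty$. So for large $t$ the $k_D$-ball of center $\gamma(t)$ and radius $3$ lies in $\Delta$. By \eqref{loc}, for such $t$,
\[
k_D(x,\gamma(t))\leq k_\Delta(x,\gamma(t))\leq2k_D(x,\gamma(t))\quad\text{whenever }k_D(x,\gamma(t))\leq1.
\]
Hence $k_\Delta(\sigma(t),\gamma(t+c))\to0$. The equivalence in (3) follows from these two facts, because $\{x_m\}$ leaves every compact subset of $D$.
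\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We start with the construction of flats.

\begin{proposition}\label{flat}
Suppose that $(*)$ fails. Then for each $(a,b)\in\R^2$ there are points $x_T(a,b)\in D$, defined for large $T$, such that
\[
\lim_{T\to+\infty}k_D\big(x_T(a,b),x_T(a',b')\big)=\max\{|a-a'|,|b-b'|\}.
\]
\end{proposition}

\begin{proof}
Fix $y$ and $t$ for which $V:=V(y,t)$ is not a coordinate subspace. Let $A_1:=\{\alpha\in A:\alpha\cdot y<t\}$ and $A_2:=A\setminus A_1$. Decreasing $t$ slightly, we may assume that $\alpha\cdot y>t$ on $A_2$. Since $V$ is not a coordinate subspace, there is an index $j$ such that $e_j\notin V$ and $\alpha_j>0$ for some $\alpha\in A_1$. In particular $m_je_j\in A_2$.

The coordinate $x_j$ is therefore bounded below on the polyhedron
\[
\{x\in\R^n:\ \alpha\cdot x=\alpha\cdot y\ \text{ for }\alpha\in A_1,\quad \alpha\cdot x\geq t\ \text{ for }\alpha\in A_2\}.
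\]
Let $y^*$ be a point where it is minimal, and let $u:=y-y^*\in V^\perp$. The point $y$ satisfies the inequalities strictly and $e_j\notin V$, so $u_j>0$. By linear programming duality there are real numbers $\lambda_\alpha$, nonnegative for $\alpha\in A_2$, such that
\begin{equation}\label{dual}
e_j=\sum_{\alpha\in A}\lambda_\alpha\alpha,\qquad y^*_j=\sum_{\alpha\in A_1}\lambda_\alpha\,\alpha\cdot y+t\sum_{\alpha\in A_2}\lambda_\alpha .
\end{equation}

For large $T$ put $\delta:=e^{-2tT}$. Define a unit vector $q$ by
\[
q_\alpha:=c_\alpha\rho_T^{|\alpha|}e^{-T\alpha\cdot y}\quad(\alpha\in A_1),\qquad q_\alpha:=0\quad(\alpha\in A_2),
\]
where $\rho_T>0$ is determined by $\|q\|=1$. Since $\min_ky_k=0$, some $\alpha\in A_1$ has $\alpha\cdot y=0$. Hence $\rho_T$ has a positive limit. Define $\Phi_T:\Ha^2\to\C^n$ and $G:D\to\Ha$ by
\[
\Phi_T(\omega,\zeta)_k:=\rho_T\exp\big(-\delta\omega-Ty_k^*-\sqrt T\,\zeta u_k\big),\qquad G:=\frac{g_q}{s_q\delta},
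\]
and let $x_T(a,b):=\Phi_T(e^{2a},e^{2b})$. We proceed in three steps.

\smallskip

{\sl Step 1.} Every compact subset of $\Ha^2$ is mapped into $D$ by $\Phi_T$ for large $T$, and $G\circ\Phi_T\to\omega$ locally uniformly.

\smallskip

For $\alpha\in A_1$ we have $M_\alpha\circ\Phi_T=q_\alpha e^{-|\alpha|\delta\omega}$. For $\alpha\in A_2$, locally uniformly,
\[
|M_\alpha\circ\Phi_T|\leq C\exp\big(-T\alpha\cdot y^*-\sqrt T\,(\alpha\cdot u)\,\Re\zeta\big)=o(\sqrt\delta).
\]
Indeed, either $\alpha\cdot y^*>t$, or $\alpha\cdot y^*=t$, in which case $\alpha\cdot u=\alpha\cdot y-t>0$. Therefore
\[
g_q\circ\Phi_T=s_q\delta\omega+O(\delta^2),\qquad\|M\circ\Phi_T-q\|^2=o(\delta),
\]
and Step 1 follows from \eqref{ident}.

\smallskip

{\sl Step 2.} For large $T$ there is a positive pluriharmonic function $H$ on $U:=\{z\in D:|G(z)|<T\}$ such that $H\circ\Phi_T=\sqrt T\,u_j\Re\zeta+O(\log T)$ locally uniformly.

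\smallskip

On $U$ we have $\|M-q\|\leq\sqrt{2dT\delta}$. For $\alpha\in A_1$ this is much smaller than $q_\alpha$, so $|z^\alpha|$ is comparable to $e^{-T\alpha\cdot y}$ on $U$. In particular $z_j$ has no zeros in $U$. For $\alpha\in A_2$ we get $|z^\alpha|\leq C\sqrt T e^{-tT}$ on $U$.

By \eqref{dual}, $|z_j|=\prod_\alpha|z^\alpha|^{\lambda_\alpha}$ wherever no coordinate vanishes. Hence there is $C_1$, independent of $T$, such that $|z_j|\leq T^{C_1}e^{-Ty_j^*}$ on a dense subset of $U$, and thus on $U$. The function
\[
H:=(C_1+1)\log T-Ty_j^*-\log|z_j|
\]
has the required properties.

\smallskip

{\sl Step 3.} The points $x:=x_T(a,b)$ and $x':=x_T(a',b')$ satisfy the statement.

\smallskip

By Step 1, applied to products of large hyperbolic discs of $\Ha$,
\[
\limsup k_D(x,x')\leq\max\{|a-a'|,|b-b'|\}.
\]
The map $G$ gives $\liminf k_D(x,x')\geq|a-a'|$.

Now take a curve from $x$ to $x'$ of length $k_D(x,x')+o(1)$. Its image under $G$ stays in a fixed compact subset of $\Ha$. So its $k_D$-distance from $D\setminus U$ tends to infinity. By \eqref{loc}, $\kappa_U\leq(1+o(1))\kappa_D$ along it. Harnack's inequality on analytic discs gives $|d\log H|\leq2\kappa_U$. Consequently
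\[
(1+o(1))\,k_D(x,x')+o(1)\geq\frac12\left|\log\frac{H(x)}{H(x')}\right| ,
\]
and the right-hand side tends to $|b-b'|$ by Step 2.
\end{proof}

We turn to the opposite implication.

\begin{proposition}\label{hyp}
If $(*)$ holds, then $D$ is Gromov hyperbolic.
\end{proposition}

\begin{proof}
The argument has four steps. Condition $(*)$ is used only in the first.

\smallskip

{\sl Step 1.} Let $z\in D$ with $\|M(z)\|\geq\frac12$, and let $\epsilon>0$ be smaller than a constant depending on $D$. There is a closed polydisc $Q$ centered at $z$ such that:
\begin{enumerate}
\item[(a)] every path which starts at $z$, and on which $\|M-M(z)\|\leq\epsilon$, stays in $Q$;
\item[(b)] $\|M-M(z)\|\leq C\epsilon$ on $Q$.
\end{enumerate}

\smallskip

Define $y\in[0,+\infty]^n$ by $e^{-y_k}=|z_k|/\max_l|z_l|$, and put $\mu_\alpha:=e^{-\alpha\cdot y}$, with $0\cdot\infty=0$. Then $\min_ky_k=0$, and $\mu_\alpha$ is comparable to $|z^\alpha|$. When we apply $(*)$ to $y$, its infinite entries are replaced by large numbers.

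Let $\Lambda$ be a large constant, to be fixed below. Replacing $\epsilon$ by $\Lambda^i\epsilon$ for some $0\leq i\leq\#A$, we may assume that no $\mu_\alpha$ lies in $(\epsilon,\Lambda\epsilon]$. Let $I$ be the set of variables which occur in some $\alpha$ with $\mu_\alpha>\epsilon$, and let $J$ be its complement. Every index with $y_k=0$ belongs to $I$. We write $\alpha=(\alpha_I,\alpha_J)$, and we let $x$ run along a path as in (a).

If $\mu_\alpha>\epsilon$, then $|x^\alpha/z^\alpha-1|\leq C\epsilon/\mu_\alpha\leq\frac12$, provided $\Lambda$ is large. So the $x_k$ with $k\in I$ do not vanish. With logarithms continued along the path,
\begin{equation}\label{logs}
\Big|\sum_{k\in I}\alpha_k\log(x_k/z_k)\Big|\leq C\epsilon/\mu_\alpha .
\end{equation}
For $k\in I$ let $\nu_k:=\max\{\mu_\alpha:\alpha_k>0\}>\Lambda\epsilon$. By $(*)$, the span of $\{\alpha:\mu_\alpha\geq\nu_k\}$ is a coordinate subspace. It contains a vector whose $k$-th entry is nonzero, so it contains $e_k$. Taking the corresponding linear combination of the expressions in \eqref{logs}, we find
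\begin{equation}\label{QI}
|x_k/z_k-1|\leq C_2\,\epsilon/\nu_k\qquad(k\in I).
\end{equation}
Here $C_2$ does not depend on $\Lambda$, because $A$ has only finitely many subsets. We fix $\Lambda\geq2C_2$. The inequalities \eqref{QI} define a polydisc $Q_I$ in the variables of $I$, on which $|x_k|$ is comparable to $|z_k|$. If $\alpha_J=0$, then $|x^\alpha-z^\alpha|\leq C\epsilon$ on $Q_I$, since $\mu_\alpha\leq\nu_k$ whenever $\alpha_k>0$.

For $j\in J$ let $\tau_j$ be the largest number such that
\[
e^{-\alpha_I\cdot y_I}\,\tau_j^{\alpha_j}\leq\epsilon\quad\text{whenever $\alpha\in A$ and $\alpha_J$ is a nonzero multiple of $e_j$}.
\]
The exponent $m_je_j$ shows that $\tau_j<1$. Take such an $\alpha$ for which equality holds. Since $\mu_\alpha\leq\epsilon$, we have $|x^\alpha|\leq C\epsilon$ along the path, and so $|x_j|\leq C_3\tau_j$. In particular $|z_j|\leq C_3\tau_j$. Thus (a) holds for
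\[
Q:=Q_I\times\prod_{j\in J}\{|x_j-z_j|\leq2C_3\tau_j\}.
\]

Let $y':=(y_I,(-\log\tau_j)_{j\in J})$ and $t:=-\log\epsilon$. To obtain (b), it is enough to show that $\alpha\cdot y'\geq t$ whenever $\alpha_J\neq0$. By the choice of the $\tau_j$, this holds if $\alpha_J$ is a multiple of a coordinate vector. Suppose that it fails for some $\alpha$. Increase the entries of $y'_J$ slightly, so that it still fails and so that $\alpha\cdot y'=\beta\cdot y'$ implies $\alpha_J=\beta_J$ for $\alpha,\beta\in A$. Let $\beta$ minimize $\beta\cdot y'$ among the exponents with $\beta_J\neq0$. Then $\beta\cdot y'<t$, so $\beta_J$ has at least two nonzero entries. For $t'$ slightly larger than $\beta\cdot y'$, the projection of $V(y',t')$ to $\R^J$ is the line $\R\beta_J$. This contradicts $(*)$.

\smallskip

{\sl Step 2.} There is $\eta\in(0,1]$ such that, for all $z\in D$, $v\in\C^n$ and $\lambda\in[0,1]$,
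\begin{equation}\label{contr}
\kappa_D(\lambda z;\lambda v)\leq2\left(\frac{1-h(z)}{1-\lambda h(z)}\right)^{\eta}\kappa_D(z;v).
\end{equation}

\smallskip

Multiplication by $\lambda$ maps $D$ into itself, so it never increases $\kappa_D$. By iteration it suffices to find $K\geq2$ such that
\begin{equation}\label{half}
\kappa_D(\lambda z;\lambda v)\leq\tfrac12\kappa_D(z;v)\quad\text{whenever }1-\lambda h(z)\geq K(1-h(z)).
\end{equation}
The hypothesis of \eqref{half} forces $\delta:=1-h(z)\leq1/K$ and $1-\lambda\geq(K-1)\delta$. So we may assume that $\delta$ is small.

Let $\varphi:\D\to D$ be holomorphic with $\varphi(0)=z$ and $\varphi'(0)=v$. Let $q:=M(z)/\|M(z)\|$. The function $g_q\circ\varphi$ maps $\D$ into $\Ha$, and its value at $0$ lies in $(0,d\delta]$. By the Schwarz lemma,
\[
|(g_q\circ\varphi)'(0)|\leq2d\delta,\qquad|g_q(\varphi(\zeta))|\leq3d\delta\quad\text{for }|\zeta|\leq\tfrac12 .
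\]
Hence $\|M(\varphi(\zeta))-M(z)\|\leq C\sqrt\delta$ for $|\zeta|\leq\frac12$. Let $Q$ be the polydisc of Step 1 for $\epsilon=C\sqrt\delta$. By (a) and Cauchy's estimate, $z+\zeta v\in Q$ for $|\zeta|\leq\frac12$. Since $M(z+\zeta v)$ is a polynomial in $\zeta$ of degree at most $d$, (b) gives
\[
\|M(z+\zeta v)-M(z)\|\leq C\sqrt\delta\qquad\text{for }|\zeta|\leq2 .
\]

We now bend this straight disc so that it follows the boundary. Put
\[
P(\zeta):=\langle M(z+\zeta v)-M(z),q\rangle,\qquad f(\zeta):=\frac{P(\zeta)-\zeta P'(0)}{s_q},
\]
and $\psi(\zeta):=e^{-f(\zeta)}(z+\zeta v)$. Then $\psi(0)=z$ and $\psi'(0)=v$. Moreover $|P'(0)|\leq2d\delta$, and $f=O(\sqrt\delta)$ for $|\zeta|\leq2$. On this disc,
\[
M_\alpha(\psi)=M_\alpha(z+\zeta v)-|\alpha|fq_\alpha+O(\delta).
\]
Therefore $\|M(\psi)-q\|=O(\sqrt\delta)$ and
\[
g_q(\psi)=g_q(z)-P+s_qf+O(\delta)=O(\delta).
\]
By \eqref{ident}, $\|M(\psi)\|\leq1+C\delta$. Since $\|M(\lambda x)\|\leq\lambda\|M(x)\|$, for $K$ large the map $\lambda\psi$ sends $\{|\zeta|<2\}$ into $D$. Thus $\kappa_D(\lambda z;\lambda v)\leq\frac12$. As $\varphi$ was arbitrary, \eqref{half} follows.

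\smallskip

For $x\in D\setminus\{0\}$ we write $\gamma_x:=\gamma_{x/h(x)}$. This curve is $1$-Lipschitz, and $\gamma_x(\ell(x))=x$.

\smallskip

{\sl Step 3.} There is $C_4$ such that, if $k_D(x,x')\leq1$ and $0\leq t\leq\ell(x)-C_4$, then
\[
k_D(\gamma_x(t),\gamma_{x'}(t))\leq Ce^{-2\eta(\ell(x)-t)} .
\]

\smallskip

Let $\lambda:=(\tanh t)/h(x)$, so that $\lambda x=\gamma_x(t)$. Join $x$ to $x'$ by a curve of length at most $2$. By \eqref{lip}, $1-h$ is comparable to $e^{-2\ell(x)}$ along it. If $C_4$ is large, it follows that $1-\lambda h$ is comparable to $e^{-2t}$ along it. Integrating \eqref{contr}, we get
\[
k_D(\lambda x,\lambda x')\leq Ce^{-2\eta(\ell(x)-t)}.
\]
Finally $\lambda x'=\gamma_{x'}(t')$, where $|\tanh t'-\tanh t|\leq|h(x')-h(x)|\leq Ce^{-2\ell(x)}$. Hence $|t'-t|\leq Ce^{-2(\ell(x)-t)}$, and Step 3 follows.

\smallskip

Let $(x|x'):=\frac12[k_D(0,x)+k_D(0,x')-k_D(x,x')]$ be the Gromov product at $0$.

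\smallskip

{\sl Step 4.} For all $x,x',x''\in D$ we have $(x|x'')\geq\min\{(x|x'),(x'|x'')\}-C$.

\smallskip

Let $\sigma:[0,L]\to D$ be a geodesic from $x$ to $x'$, and let $s_0:=\frac12(\ell(x)-\ell(x')+L)$. By \eqref{height} and \eqref{lip},
\[
\ell(\sigma(s))\geq\max\{\ell(x)-s,\ \ell(x')-L+s\}-C\geq(x|x')+|s-s_0|-C.
\]
Apply Step 3 to consecutive pieces of $\sigma$ of unit length and sum the resulting geometric series. We obtain a constant $C_5$ such that
\[
k_D(\gamma_x(t),\gamma_{x'}(t))\leq C\qquad\text{for }0\leq t\leq(x|x')-C_5 .
\]
Now let $t:=\min\{(x|x'),(x'|x'')\}-C_5$. If $t\leq0$ there is nothing to prove. Otherwise $k_D(\gamma_x(t),\gamma_{x''}(t))\leq2C$. Since $t\leq\ell(x)$ and $t\leq\ell(x'')$,
\[
k_D(x,x'')\leq(\ell(x)-t)+2C+(\ell(x'')-t).
\]
By \eqref{height}, this gives $(x|x'')\geq t-C$.

\smallskip

The inequality of Step 4 at one base point implies \eqref{four}; see \cite[III.H.1]{BH}.
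\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(*)$ holds, apply Proposition \ref{hyp}. If it fails, fix $R>0$ and consider the points
\[
x_T(R,0),\quad x_T(0,R),\quad x_T(-R,0),\quad x_T(0,-R)
\]
given by Proposition \ref{flat}. As $T\to+\infty$, \eqref{four} becomes $4R\leq2R+2\delta_0$. No $\delta_0$ satisfies this for all $R$.
\end{proof}

\section{Applications to domains of finite type}\label{appl}

For $n\leq2$ condition $(*)$ is automatic, because $V(y,t)$ always contains a coordinate vector. This agrees with \cite{Fi}. In dimension $3$ there is a sharp threshold.

\begin{corollary}\label{family}
Let $a,b,m_1,m_2$ be positive integers. The domain
\[
\{|w|^2+|z_1^az_2^b|^2+|z_1|^{2m_1}+|z_2|^{2m_2}<1\}\subset\C^3
\]
is Gromov hyperbolic if and only if $\frac a{m_1}+\frac b{m_2}\geq1$.
\end{corollary}

\begin{proof}
Write $y=(y_0,y_1,y_2)$. The space $V(y,t)$ fails to be a coordinate subspace exactly when
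\[
ay_1+by_2<t\leq\min\{m_1y_1,m_2y_2\}.
\]
These inequalities have a solution, which can be completed by $y_0=0$, if and only if $\frac a{m_1}+\frac b{m_2}<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{counter}]
Take $a=b=1$ and $m_1=m_2=3$. For $n>3$ add $|z_3|^2+\dots+|z_{n-1}|^2$ to the defining function. Condition $(*)$ still fails, as one sees by giving the new variables large weights. Completeness follows from \eqref{height}.
\end{proof}

One might try to recover hyperbolicity by assuming that every boundary point is {\sl semiregular} (or $h$-extendible), meaning that its weighted homogeneous model is again of finite type \cite{Yu}. This is not enough either.

\begin{corollary}
The domain
\[
\Big\{|w|^2+|z_1z_2z_3|^2+\sum_{i}|z_i|^6+\sum_{i\neq j}|z_i^3z_j|^2<1\Big\}\subset\C^4
\]
is semiregular at every boundary point and is not Gromov hyperbolic.
\end{corollary}

\begin{proof}
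Where some $z_i\neq0$, the map $M$ is an immersion, so the boundary is strongly pseudoconvex. At the remaining boundary points the model is $\{\Re w+|z_1z_2z_3|^2+\sum_i|z_i|^6<0\}$, which has finite type. For $y=(0,2,3,3)$ and $t=9$, the space $V(y,t)$ is spanned by the exponents of $w$, $z_1^3$ and $z_1z_2z_3$. It is not a coordinate subspace.
\end{proof}

Finally, the flats cannot be removed by passing to a negatively curved K\"ahler metric. For the relation between such metrics and finite type in convex domains, see \cite{BGZ}.

\begin{corollary}
Let $D$ be a monomial domain for which $(*)$ fails. Let $g$ be a complete K\"ahler metric on $D$ whose Ricci curvature is bounded below and whose holomorphic sectional curvature is bounded above by a negative constant. Then $(D,g)$ is not Gromov hyperbolic. In particular, $D$ carries no complete K\"ahler metric with pinched negative sectional curvature.
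\end{corollary}

\begin{proof}
We keep the notation of Proposition \ref{flat}, and constants may now depend on $g$. The Ahlfors--Schwarz lemma gives $d_g\leq Ck_D$. Pluriharmonic functions are $g$-harmonic. By the gradient estimate of Cheng and Yau \cite{CY}, a positive harmonic function $F$ on a $g$-ball of radius $1$ satisfies $|\nabla\log F|\leq C$ at the center.

Apply this first to $F=\Re\sqrt G$, which is positive on all of $D$. Its logarithm at $x_T(a,b)$ tends to $a$. Since $|G|\leq2F^2$, any $g$-ball of fixed radius about $x_T(a,b)$ lies in $U$ for large $T$. So the estimate also applies to $H$ along minimizing geodesics between such points. Altogether, for any two distinct points of $\R^2$ and large $T$,
\[
C^{-1}\leq\frac{d_g(x_T(a,b),x_T(a',b'))}{\max\{|a-a'|,|b-b'|\}}\leq C .
\]
Thus $(D,g)$ contains uniformly bi-Lipschitz copies of all the grids $\{0,\dots,N\}^2$. The two boundary paths between opposite corners of such a grid give uniform quasi-geodesics with the same endpoints, whose Hausdorff distance tends to infinity with $N$. Hence the shadowing lemma fails.

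A complete metric with pinched negative sectional curvature on the contractible domain $D$ would be Gromov hyperbolic \cite{BH}. This proves the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} M. Abate, {\sl Horospheres and iterates of holomorphic maps}, Math. Z. 198 (1988), 225--238.

\bibitem{ADF} L. Arosio, G. M. Dall'Ara, M. Fiacchi, {\sl Worm domains are not Gromov hyperbolic}, J. Geom. Anal. 33 (2023).

\bibitem{AFGG} L. Arosio, M. Fiacchi, S. Gontard, L. Guerini, {\sl The horofunction boundary of a Gromov hyperbolic space}, Math. Ann. 388 (2024).

\bibitem{BB} Z. M. Balogh, M. Bonk, {\sl Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. 75 (2000), 504--533.

\bibitem{Bo} M. Bonk, {\sl Quasi-geodesic segments and Gromov hyperbolic spaces}, Geom. Dedicata 62 (1996), 281--298.

\bibitem{BCDG} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, H. Gaussier, {\sl A characterization of orthogonal convergence in simply connected domains}, J. Geom. Anal. 29 (2019), 3160--3175.

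\bibitem{BCDGZ} F. Bracci, M. D. Contreras, S. D\'iaz-Madrigal, H. Gaussier, A. Zimmer, {\sl Asymptotic behavior of orbits of holomorphic semigroups}, J. Math. Pures Appl. 133 (2020), 263--286.

\bibitem{BG} F. Bracci, H. Gaussier, {\sl Horosphere topology}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).

\bibitem{BGZ} F. Bracci, H. Gaussier, A. Zimmer, {\sl The geometry of domains with negatively pinched K\"ahler metrics}, J. Differential Geom. 126 (2024).

\bibitem{BH} M. R. Bridson, A. Haefliger, {\sl Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CY} S. Y. Cheng, S. T. Yau, {\sl Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{CDG} M. D. Contreras, S. D\'iaz-Madrigal, P. Gumenyuk, {\sl Angular extents and trajectory slopes in the theory of holomorphic semigroups in the unit disk}, J. Geom. Anal. 31 (2021), 10603--10633.

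\bibitem{DF} K. Diederich, J. E. Forn\ae ss, {\sl Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.

\bibitem{Fi} M. Fiacchi, {\sl Gromov hyperbolicity of pseudoconvex finite type domains in $\C^2$}, Math. Ann. 382 (2022), 37--68.

\bibitem{GS} H. Gaussier, H. Seshadri, {\sl On the Gromov hyperbolicity of convex domains in $\C^n$}, Comput. Methods Funct. Theory 18 (2018), 617--641.

\bibitem{He} G. Herbort, {\sl Logarithmic growth of the Bergman kernel for weakly pseudoconvex domains in $\C^3$ of finite type}, Manuscripta Math. 45 (1983), 69--76.

\bibitem{NTT} N. Nikolov, P. J. Thomas, M. Trybu\l a, {\sl Gromov (non-)hyperbolicity of certain domains in $\C^2$}, Forum Math. 28 (2016), 783--794.

\bibitem{Ro} H. L. Royden, {\sl Remarks on the Kobayashi metric}, Lecture Notes in Math. 185, Springer, 1971, 125--137.

\bibitem{Yu} J. Yu, {\sl Peak functions on weakly pseudoconvex domains}, Indiana Univ. Math. J. 43 (1994), 1271--1295.

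\bibitem{Za} K. Zarvalis, {\sl Characterizations of convergence by a given set of angles in simply connected domains}, arXiv:2111.10680.

\bibitem{Zi} A. Zimmer, {\sl Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. 365 (2016), 1425--1498.

\end{thebibliography}

\end{document}
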